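\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tnorm}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Global well-posedness of the two-dimensional cubic stochastic complex
Ginzburg-Landau equation from the $L^2$ energy estimate}
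\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Matsuda's theorem that the renormalized cubic complex
  Ginzburg-Landau equation on the two-dimensional torus, forced by space-time white
  noise, is globally well-posed however weak the dissipation is. The only a priori
  bound used is the $L^2$ energy estimate, in which the dispersion does not appear.
  The bootstrap in Besov spaces is replaced by a classical argument of Leray on the
  rate of blow-up.
\end{abstract}

\tableofcontents

\section{Introduction}
Our subject is the stochastic complex Ginzburg-Landau (SCGL) equation
\begin{equation}\label{eq:CGL}
  \partial_t u = (i+\mu)\Delta u - \nu\abs{u}^2u + \lambda u + \xi
  \quad\text{in } (0,\infty)\times\T,
\end{equation}
with $\mu>0$, $\Re\nu>0$, $\lambda\in\C$ and a complex space-time white noise $\xi$.
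Solutions are distributions, so the cubic term must be renormalized.
Put $A:=(i+\mu)\Delta-1$. Following Da Prato and Debussche \cite{DD03}, one writes
$u=Z+Y$ with $\partial_tZ=AZ+\xi$ and replaces each product $Z^k\conj{Z}^l$ by a Wick
power $Z^{(k,l)}$. This leads to the shifted equation
\begin{equation}\label{eq:shifted}
  \partial_tY=AY+\Psi(Y,\uZ),
\end{equation}
where $\uZ=(Z,Z^{(2,0)},Z^{(1,1)},Z^{(2,1)})$ and
\begin{multline*}
  \Psi(Y,\uZ):=(1+\lambda)(Z+Y)\\
  -\nu\big(\abs{Y}^2Y+2Z\abs{Y}^2+\conj{Z}Y^2+2Z^{(1,1)}Y+Z^{(2,0)}\conj{Y}+Z^{(2,1)}\big).
\end{multline*}
It is solved for each fixed realization of $\uZ$.

For the real $\Phi^4_2$ equation, global solutions are obtained in \cite{MW17,TW18} from
$L^p$ estimates with large $p$. Because of the dispersion $i\Delta$, the corresponding
estimates for \eqref{eq:shifted} are available only for
$p<2(1+\mu^2+\mu\sqrt{1+\mu^2})$, as in the deterministic theory \cite{DGL94}, whereas the
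usual continuation argument requires $p>3$. Accordingly, the global results for arbitrary
data of Trenberth \cite{Tre19} on the torus and of Robert and Zine \cite{RZ25} on compact
surfaces assume that $\mu$ is not too small, as does that of Hoshino \cite{Hos18} in
dimension three.

Matsuda \cite{Mat20} removed this restriction for the cubic equation on $\T$.
His proof starts from an $L^p$ estimate with $p$ slightly above $2$ and improves it by an
iterated bootstrap in two scales of Besov spaces.
Chen, Chen and Liu \cite{CCL24} also treat all $\mu>0$ in the cubic case, again by
upgrading an $L^p$ estimate through the smoothing of the semigroup.
We show that neither the $L^p$ estimate nor the upgrade is needed.

\subsection{Statement of the main theorem}
Let $\cC^s$ denote the Besov-H\"older space on $\T$ (see Subsection \ref{subsec:notations}).
We assume that, for all $\alpha,T\in(0,\infty)$, the four components of $\uZ$ belong to
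$C((0,\infty);\cC^{-\alpha})$ and
\begin{equation}\label{eq:Z}
  \norm{\uZ}_{\alpha,T}:=\sup_{0<t\le T}\Big(\norm{Z_t}_{\cC^{-\alpha}}
  +t^{\alpha}\max_{(k,l)=(2,0),(1,1),(2,1)}\norm{Z^{(k,l)}_t}_{\cC^{-\alpha}}\Big)<\infty.
\end{equation}
No relation between the components is assumed. The following is
\cite[Theorem 1.1]{Mat20}.

\begin{theorem}\label{thm:main}
  Let $\mu>0$, $\Re\nu>0$, $\lambda\in\C$, and let $\uZ$ satisfy the assumption above.
  For any $T\in(0,\infty)$, $\alpha_0\in(0,\frac23)$ and $Y_0\in\cC^{-\alpha_0}$, there is
  one and only one function $Y$ on $(0,T]$ with these two properties:
  \begin{enumerate}[(i)]
    \item For some $\alpha_1>0$ and $\gamma\in(0,\frac13)$, $Y$ lies in
    $C((0,T];\cC^{\alpha_1})$ and $t^{\gamma}\norm{Y_t}_{\cC^{\alpha_1}}$ is bounded on
    $(0,T]$.
    \item $\displaystyle Y_t=e^{tA}Y_0+\int_0^te^{(t-s)A}\Psi(Y_s,\uZ_s)\,ds$ for all
    $t\in(0,T]$.
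  \end{enumerate}
\end{theorem}

The proof consists of two estimates. First, the fixed point argument, run in a norm that
respects the parabolic scaling, shows that a solution starting from $f\in\cC^{-1/2}$ lives
for a time at least $c(1+\norm{f}_{\cC^{-1/2}})^{-4}$. Since
$L^4\hookrightarrow\cC^{-1/2}$, a solution that cannot be continued past a finite time
$T^*$ must satisfy
\[
  1+\norm{Y_t}_{L^4}^4\gtrsim\frac{1}{T^*-t}.
\]
Second, testing \eqref{eq:shifted} against $\conj{Y}$ shows that $\norm{Y_t}_{L^4}^4$ is
integrable up to $T^*$. These two facts contradict each other.

The idea of turning an existence time into a blow-up rate and comparing it with the energy
inequality is due to Leray \cite{Ler34}. See Weissler \cite{Wei81} and Giga \cite{Gig86} for
semilinear parabolic equations, and Agresti and Veraar \cite{AV22} for the related
Serrin-type criteria for stochastic equations.
Scale-invariant time weights are also classical, see for instance Kato \cite{Kat84}.
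Our fixed point argument and energy estimate are variants of those in
\cite{DD03,MW17,TW18,Mat20}, and the principle that the noise is negligible on the scale of a
large solution is developed systematically by Chevyrev and Gubinelli \cite{CG25}.
What we add is the observation that \eqref{eq:shifted} keeps the sharp existence time of the
deterministic equation, so that Leray's argument applies to it.

\subsection{A result on the size of the solution}
The bootstrap in \cite{Mat20} also gives a bound that is polynomial in $\uZ$ and independent
of $Y_0$, which is used there to show that the SCGL comes down from infinity.
Our method recovers a bound of this kind once the energy estimate is taken in $L^p$ with
$p$ close to $2$. This is not needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:cdfi}
  There are $C,\kappa\in(0,\infty)$, depending only on $\mu,\nu,\lambda$, such that the
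  solution in Theorem \ref{thm:main} satisfies
  \[
    \norm{Y_t}_{L^\infty}\le C\big(t^{-1}+\norm{\uZ}_{1/16,t}\big)^{\kappa},
    \qquad 0<t\le\min\{T,1\}.
  \]
\end{theorem}

\subsection{Outline}
After the preliminaries of Subsection \ref{subsec:setting}, we prove the local theory in
Subsection \ref{subsec:local} and the energy estimate in Subsection \ref{subsec:energy}.
They are combined in Subsection \ref{subsec:global} to prove Theorem \ref{thm:main}.
Subsection \ref{subsec:cdfi} contains the proof of Theorem \ref{thm:cdfi}.
Appendix \ref{sec:besov} contains the standard linear facts that we use.
Only the textbook statements of Proposition \ref{prop:besov} are quoted without proof.

\subsection{Notations}\label{subsec:notations}
\begin{enumerate}[(i)]
  \item All function spaces are complex and defined over $\T:=\R^2/\Z^2$. The bracket
  $\inp{f}{g}$ is the bilinear pairing that extends $\int_{\T}fg$.
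  \item $(\delta_j)_{j\ge-1}$ are the Littlewood-Paley blocks. As in \cite{Mat20}, $\cC^s$ is
  the completion of $C^\infty(\T)$ under
  $\norm{f}_{\cC^s}:=\sup_{j\ge-1}2^{sj}\norm{\delta_jf}_{L^\infty}$.
  \item $[f]_\beta:=\sup_{x\ne y}\abs{f(x)-f(y)}/\abs{x-y}^\beta$ for $\beta\in(0,1)$.
  \item Unless stated otherwise, the constants $c$, $C$ and those implied by $\lesssim$
  depend only on $\mu,\nu,\lambda$ and the exponents involved.
\end{enumerate}

\section{Construction of global solutions}\label{sec:construction}
\subsection{The setting}\label{subsec:setting}
We separate the cubic term from the rest by writing
\begin{equation}\label{eq:Psi}
  \Psi(y,\uZ_t)=-\nu\abs{y}^2y+R_t(y),\qquad
  R_t(y):=\sum_{k+l\le2}\zeta_{kl}(t)\,y^k\conj{y}^{\,l}.
\end{equation}
Each $\zeta_{kl}$ is a linear combination of $1$, $\conj{Z}$ and the components of $\uZ$.
Hence, for all $\alpha,T>0$,
\begin{equation}\label{eq:K}
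  \zeta_{kl}\in C((0,\infty);\cC^{-\alpha}),\qquad
  K_\alpha(T):=1+\max_{k,l}\sup_{0<t\le T}t^\alpha\norm{\zeta_{kl}(t)}_{\cC^{-\alpha}}<\infty.
\end{equation}
Subsections \ref{subsec:local}--\ref{subsec:global} use only \eqref{eq:Psi} and
\eqref{eq:K}. A function satisfying (i) and (ii) of Theorem \ref{thm:main} is called a
\emph{solution over $[0,T]$}.

By the \emph{equation restarted at $t_0>0$} we mean the one with coefficients
$\zeta_{kl}(t_0+\cdot)$. They satisfy \eqref{eq:K} with a constant at most
$K_\alpha(t_0+T)$. If $Y$ is a solution over $[0,T]$ and $t_0\in(0,T)$, the semigroup
property shows that $Y_{t_0+\cdot}$ solves the restarted equation over $[0,T-t_0]$ with
initial value $Y_{t_0}$.

\subsection{The local well-posedness}\label{subsec:local}
We call a pair $(a,\beta)$ \emph{admissible} if
\[
  a>0,\qquad 0<\beta<\tfrac13,\qquad a+\beta<\tfrac23.
\]
Fix such a pair. For $t\in(0,1]$ we give $\cC^\beta$ the H\"older norm at scale $\sqrt t$,
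\[
  \norm{f}_{(t)}:=\norm{f}_{L^\infty}+t^{\beta/2}[f]_\beta .
\]
It satisfies
\begin{equation}\label{eq:algebra}
  \norm{fg}_{(t)}\le\norm{f}_{(t)}\norm{g}_{(t)},\qquad
  t^{\beta/2}\norm{f}_{\cC^\beta}\lesssim\norm{f}_{(t)}\lesssim\norm{f}_{\cC^\beta}.
\end{equation}
By Lemma \ref{lem:heat}, for $0<r\le t\le1$ and $b>0$,
\begin{equation}\label{eq:heat}
  \norm{e^{rA}f}_{(t)}\lesssim\Big(\frac tr\Big)^{\beta/2}\norm{f}_{L^\infty},\qquad
  \norm{e^{rA}f}_{(t)}\lesssim\Big(\frac tr\Big)^{\beta/2}r^{-b/2}\norm{f}_{\cC^{-b}}.
\end{equation}
For $\tau\in(0,1]$, let $X_\tau$ be the Banach space of all $Y\in C((0,\tau];\cC^\beta)$ with
\[
  \tnorm{Y}_\tau:=\sup_{0<t\le\tau}t^{a/2}\norm{Y_t}_{(t)}<\infty,
\]
and set $(\cI Y)_t:=\int_0^te^{(t-s)A}\Psi(Y_s,\uZ_s)\,ds$.

\begin{lemma}\label{lem:nonlinear}
  There is $C_1\ge1$ with the following property. Let $\tau\in(0,1]$ and $M\ge1$ satisfy
  $\theta:=\tau^{(1-a)/2}K_{\beta/2}(\tau)M\le1$. If $Y,Y'\in X_\tau$ have norm at most $M$,
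  then $\cI Y,\cI Y'\in X_\tau$ and
  \[
    \tnorm{\cI Y}_\tau\le C_1\theta M,\qquad
    \tnorm{\cI Y-\cI Y'}_\tau\le C_1\theta\,\tnorm{Y-Y'}_\tau .
  \]
\end{lemma}
\begin{proof}
  Write $K:=K_{\beta/2}(\tau)$. If $P$ is a monomial of degree $n$ in $y$ and $\conj y$, then
  \eqref{eq:algebra} gives $\norm{P(Y_s)}_{(s)}\le(Ms^{-a/2})^n$. We note that
  $Ms^{-a/2}\ge1$ and apply the product estimate \eqref{eq:product} with $\alpha=\beta/2$ to
  get
  \begin{equation}\label{eq:Psi_bound}
    \norm{\abs{Y_s}^2Y_s}_{L^\infty}\le M^3s^{-3a/2},\qquad
    \norm{R_s(Y_s)}_{\cC^{-\beta/2}}\lesssim KM^2s^{-a-\beta}.
  \end{equation}
  Both powers of $s$ are integrable at $0$, so $\cI Y\in C((0,\tau];\cC^{\beta})$ by
  Lemma \ref{lem:duhamel}. By \eqref{eq:heat} and the substitution $s=t\sigma$,
  \begin{align*}
    t^{a/2}\norm{(\cI Y)_t}_{(t)}
    &\lesssim t^{a/2}\int_0^t\Big(\frac{t}{t-s}\Big)^{\beta/2}
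    \Big(M^3s^{-3a/2}+KM^2(t-s)^{-\beta/4}s^{-a-\beta}\Big)\,ds\\
    &\lesssim M^3t^{1-a}+KM^2t^{1-\frac a2-\frac{5\beta}4}
    \le(\theta^2+\theta)M\le2\theta M,
  \end{align*}
  where we used $\frac{5\beta}{4}<\frac12$. This is the first inequality.

  Exchanging one factor at a time, we have
  \[
    \norm{P(Y_s)-P(Y'_s)}_{(s)}\le n\,(Ms^{-a/2})^n\,M^{-1}\tnorm{Y-Y'}_\tau .
  \]
  Thus the differences of the two terms in \eqref{eq:Psi} satisfy \eqref{eq:Psi_bound} with
  the extra factor $3M^{-1}\tnorm{Y-Y'}_\tau$, and the same integral gives the second
  inequality.
\end{proof}

\begin{theorem}\label{thm:local}\leavevmode
  \begin{enumerate}[(i)]
    \item For each admissible $(a,\beta)$ there is $c_0\in(0,1]$ such that, if
    $Y_0\in\cC^{-a}$ and $\tau>0$ satisfy
    \begin{equation}\label{eq:lifespan}
      \tau^{(1-a)/2}K_{\beta/2}(\tau)\big(1+\norm{Y_0}_{\cC^{-a}}\big)\le c_0,
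    \end{equation}
    then there is a solution $Y$ over $[0,\tau]$ with
    $\tnorm{Y}_\tau\lesssim1+\norm{Y_0}_{\cC^{-a}}$.
    \item Let $Y_0\in\cC^{-\alpha_0}$ with $\alpha_0\in(0,\frac23)$, and let $T>0$. There is at
    most one solution over $[0,T]$. Any solution belongs to
    $C((0,T];\cC^{3/2})\cap C^1((0,T];H^{-1})$ and satisfies \eqref{eq:shifted} in $H^{-1}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  \emph{STEP 1. Existence.} Condition \eqref{eq:lifespan} forces $\tau\le1$.
  By \eqref{eq:heat} with $r=t$, there is $C_0\ge1$ such that
  $\tnorm{e^{\cdot A}Y_0}_\tau\le C_0\norm{Y_0}_{\cC^{-a}}$. Take
  $M:=2C_0(1+\norm{Y_0}_{\cC^{-a}})$ and $c_0:=(4C_0C_1)^{-1}$. Then $C_1\theta\le\frac12$, and
  Lemma \ref{lem:nonlinear} shows that $Y\mapsto e^{\cdot A}Y_0+\cI Y$ is a contraction of the
  closed ball of radius $M$ in $X_\tau$. By \eqref{eq:algebra}, its fixed point is a solution,
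  with $\alpha_1=\beta$ and $\gamma=\frac{a+\beta}{2}<\frac13$.

  \emph{STEP 2. Regularity and uniqueness.} Let $Y,Y'$ be solutions over $[0,T]$, with
  exponents $(\alpha_1,\gamma)$ and $(\alpha_1',\gamma')$. Choose an admissible pair with
  $a\ge2\max\{\gamma,\gamma'\}$ and $\beta\le\min\{\alpha_1,\alpha_1'\}$.
  By \eqref{eq:algebra}, both solutions lie in $X_{\min\{1,T\}}$. Let $M\ge1$ bound their
  norms. The map $s\mapsto\Psi(Y_s,\uZ_s)\in\cC^{-\beta/2}$ is continuous on $(0,T]$ and is
  controlled near $0$ by \eqref{eq:Psi_bound}. Hence Lemma \ref{lem:duhamel} gives the stated
  regularity and the equation.

  For small $\tau$ we have $C_1\theta\le\frac12$. Since $Y-Y'=\cI Y-\cI Y'$,
  Lemma \ref{lem:nonlinear} then gives $Y=Y'$ on $(0,\tau]$. By continuity there is a largest
  $t_0\in(0,T]$ such that $Y=Y'$ on $(0,t_0]$. If $t_0<T$, the same argument for the equation
  restarted at $t_0$ shows that they agree beyond $t_0$. Therefore $t_0=T$.
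\end{proof}

\begin{remark}
  The power $\tau^{(1-a)/2}$ in \eqref{eq:lifespan} is the one dictated by the scaling of the
  cubic term. Estimating that term by $\norm{Y_s}_{\cC^\beta}^3$ would give only
  $\tau^{(1-a-\beta)/2}$, and Subsection \ref{subsec:global} has no room for such a loss.
  This is the reason for using $\norm{\cdot}_{(t)}$.
\end{remark}

\subsection{A priori $L^2$ estimate}\label{subsec:energy}
Set $N_t:=1+\max_{k,l}\norm{\zeta_{kl}(t)}_{\cC^{-1/2}}$, a continuous function on
$(0,\infty)$.

\begin{proposition}\label{prop:energy}
  If $Y$ is a solution over $[0,T]$, then $t\mapsto\norm{Y_t}_{L^2}^2$ is $C^1$ on $(0,T]$ and
  \[
    \frac{d}{dt}\norm{Y_t}_{L^2}^2+\Re\nu\,\norm{Y_t}_{L^4}^4\le CN_t^8 .
  \]
\end{proposition}
\begin{proof}
  We have $\norm{Y_{t+h}}_{L^2}^2-\norm{Y_t}_{L^2}^2
  =\Re\inp{Y_{t+h}-Y_t}{\conj{Y_{t+h}+Y_t}}$. By Theorem \ref{thm:local}-(ii), $Y$ is
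  continuous in $H^1$ and $C^1$ in $H^{-1}$, so the derivative exists and equals
  $2\Re\inp{\partial_tY}{\conj Y}$. The dispersion does not contribute to the real part, and
  we obtain
  \begin{equation}\label{eq:identity}
    \frac12\frac{d}{dt}\norm{Y}_{L^2}^2+\mu\norm{\nabla Y}_{L^2}^2+\norm{Y}_{L^2}^2
    +\Re\nu\,\norm{Y}_{L^4}^4=\Re\sum_{k+l\le2}\inp{\zeta_{kl}}{Y^k\conj{Y}^{\,l+1}}.
  \end{equation}
  Each $g=Y^k\conj{Y}^{\,l+1}$ has degree at most three, so $\abs{g}\le1+\abs{Y}^3$ and
  $\abs{\nabla g}\le3(1+\abs{Y}^2)\abs{\nabla Y}$. For $\epsilon\in(0,1]$, Young's inequality
  gives the pointwise bound
  \[
    \epsilon^{-1}\abs{g}+\epsilon\abs{\nabla g}
    \lesssim\epsilon\big(\abs{\nabla Y}^2+\abs{Y}^4\big)+\epsilon^{-7}.
  \]
  By Lemma \ref{lem:duality}, the right hand side of \eqref{eq:identity} is therefore at most
  \[
    CN_t\,\epsilon\big(\norm{\nabla Y}_{L^2}^2+\norm{Y}_{L^4}^4\big)+CN_t\,\epsilon^{-7}.
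  \]
  We take $\epsilon=c/N_t$, with $c\in(0,1]$ so small that
  $Cc\le\min\{\mu,\frac12\Re\nu\}$, and absorb the first term into the left hand side.
\end{proof}

\subsection{Absence of blow-up}\label{subsec:global}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Uniqueness is Theorem \ref{thm:local}-(ii). Let $T^*$ be the supremum of all $T$ such that a
  solution over $[0,T]$ exists. Theorem \ref{thm:local}-(i) with $a=\alpha_0$ and small
  $\beta$ gives $T^*>0$. By uniqueness, these solutions are restrictions of one function $Y$ on
  $(0,T^*)$. Suppose that $T^*<\infty$.

  We use the admissible pair $(a,\beta)=(\frac12,\frac18)$ and put $K:=K_{1/16}(T^*+1)$.
  For $t\in(0,T^*)$, Theorem \ref{thm:local}-(i) provides a solution $W$ of the equation
  restarted at $t$, with initial value $Y_t$, over $[0,\tau_t]$, where
  \[
    \tau_t:=\Big(\frac{c_0}{K(1+\norm{Y_t}_{\cC^{-1/2}})}\Big)^4\le1 .
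  \]
  By uniqueness, $W_s=Y_{t+s}$ whenever $0<s\le\tau_t$ and $t+s<T^*$. So the function equal to
  $Y$ on $(0,t]$ and to $W_{\cdot-t}$ on $(t,t+\tau_t]$ is continuous in $\cC^{3/2}$, and by
  the semigroup property it is a solution over $[0,t+\tau_t]$. Hence $\tau_t\le T^*-t$.
  Since $L^4\hookrightarrow\cC^{-1/2}$, this means
  \[
    1+\norm{Y_t}_{L^4}^4\gtrsim\frac{1}{K^4(T^*-t)},\qquad 0<t<T^*,
  \]
  and so $\int_{T^*/2}^{T^*}\norm{Y_t}_{L^4}^4\,dt=\infty$. But Proposition \ref{prop:energy}
  gives
  \[
    \Re\nu\int_{T^*/2}^{T^*}\norm{Y_t}_{L^4}^4\,dt
    \le\norm{Y_{T^*/2}}_{L^2}^2+C\int_{T^*/2}^{T^*}N_t^8\,dt<\infty .
  \]
  This contradiction shows that $T^*=\infty$.
\end{proof}

\subsection{Coming down from infinity}\label{subsec:cdfi}
In this complement, we run the same argument slightly above the critical exponent.
The $L^p$ estimate and the comparison with an ordinary differential equation follow
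\cite{DGL94,TW18,Mat20}.

\begin{proof}[Proof of Theorem \ref{thm:cdfi}]
  Define $p>2$ by $(p-2)\abs{i+\mu}=\mu/2$ and set $q:=p+2>4$. Fix $t\le\min\{T,1\}$ and put
  $B:=K_{1/16}(t)/t\ge1$. Then $N_s\lesssim B$ for $s\in[t/4,t]$, and
  $B\lesssim(t^{-1}+\norm{\uZ}_{1/16,t})^2$. It suffices to bound $\norm{Y_t}_{L^\infty}$ by a
  power of $B$.

  \emph{STEP 1.} The function $G(y):=\abs{y}^{p-2}\conj y$ is $C^1$, and
  \[
    \norm{Y_{s+h}}_{L^p}^p-\norm{Y_s}_{L^p}^p
    =p\Re\Big\langle Y_{s+h}-Y_s,\int_0^1G\big(Y_s+\sigma(Y_{s+h}-Y_s)\big)\,d\sigma\Big\rangle .
  \]
  As $h\to0$, the integral tends to $G(Y_s)$ in $C^1(\T)$. Hence
  $\frac{d}{ds}\norm{Y}_{L^p}^p=p\Re\inp{\partial_sY}{G(Y)}$.
  Put $D:=\abs{Y}^{p-2}\abs{\nabla Y}^2$. From
  \[
    \big|\nabla G(Y)-\abs{Y}^{p-2}\nabla\conj Y\big|\le(p-2)\abs{Y}^{p-2}\abs{\nabla Y}
  \]
  and the choice of $p$, we get $\Re\inp{AY}{G(Y)}\le-\frac\mu2\int D$. The cubic term
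  contributes $-\Re\nu\,\norm{Y}_{L^q}^q$. For $g=Y^k\conj{Y}^{\,l}G(Y)$ with $k+l\le2$, we have
  $\abs g\lesssim1+\abs Y^{q-1}$ and
  $\abs{\nabla g}\lesssim(1+\abs Y^2)\abs Y^{p-2}\abs{\nabla Y}$, so that
  \[
    \epsilon^{-1}\abs g+\epsilon\abs{\nabla g}\lesssim\epsilon(D+\abs Y^q)+\epsilon^{1-2q},
    \qquad\epsilon\in(0,1].
  \]
  Lemma \ref{lem:duality} with $\epsilon$ a small multiple of $1/N_s$ now gives
  \begin{equation}\label{eq:Lp}
    \frac{d}{ds}\norm{Y_s}_{L^p}^p+c\norm{Y_s}_{L^q}^q\le CB^{2q},\qquad s\in[t/4,t].
  \end{equation}
  By H\"older's inequality, $f:=\norm{Y}_{L^p}^p$ satisfies $f'+cf^{q/p}\le CB^{2q}$.
  For large $C'$, the function $C'((s-t/4)^{-p/2}+B^{2p})$ satisfies the reverse strict
  inequality and tends to infinity as $s\downarrow t/4$, so it dominates $f$. Thus
  $f(t/2)\lesssim B^{2p}$, and integrating \eqref{eq:Lp} yields
  \[
    \int_{t/2}^t\norm{Y_s}_{L^q}^q\,ds\lesssim B^{2q}.
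  \]

  \emph{STEP 2.} Let $h\in(0,t/4]$. By the last bound and $L^q\hookrightarrow\cC^{-2/q}$, there
  is $s\in[t-2h,t-h]$ with $1+\norm{Y_s}_{\cC^{-2/q}}\lesssim B^2h^{-1/q}$.
  We restart the equation at $s$, with $(a,\beta)=(\frac2q,\frac18)$ and $\tau=t-s\in[h,2h]$.
  The left hand side of \eqref{eq:lifespan} is then at most $CB^3h^{\frac12-\frac2q}$.
  Hence \eqref{eq:lifespan} holds for $h:=c'B^{-6q/(q-4)}$ with a small constant
  $c'\le\frac14$, and this $h$ is at most $t/4$ because $B^{-1}\le t$. Both parts of
  Theorem \ref{thm:local} together give
  \[
    \norm{Y_t}_{L^\infty}\lesssim\tau^{-1/q}B^2h^{-1/q}\lesssim B^{2+12/(q-4)} .\qedhere
  \]
\end{proof}

\appendix
\section{Besov spaces}\label{sec:besov}
The following facts are standard. See \cite[Chapter 2]{BCD11}, and \cite[Section 3]{MW17}
for periodic spaces.

\begin{proposition}\label{prop:besov}\leavevmode
  \begin{enumerate}[(i)]
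    \item For integers $j,n\ge0$, we have the Bernstein inequalities
    \[
      \norm{\Delta^{-n}\delta_jf}_{L^\infty}\lesssim_n4^{-jn}\norm{\delta_jf}_{L^\infty},\qquad
      \norm{\nabla\Delta^{-1}\delta_jf}_{L^\infty}\lesssim2^{-j}\norm{\delta_jf}_{L^\infty}.
    \]
    \item For $s'\le s$ and $q\in[1,\infty)$, we have the continuous embeddings
    \[
      \cC^s\hookrightarrow\cC^{s'},\quad C(\T)\hookrightarrow\cC^0,\quad
      L^q\hookrightarrow\cC^{-2/q},\quad \cC^{3/2}\hookrightarrow C^1(\T),\quad
      \cC^{-1/2}\hookrightarrow H^{-1}.
    \]
    For $\beta\in(0,1)$, the norm of $\cC^\beta$ is equivalent to
    $\norm f_{L^\infty}+[f]_\beta$.
    \item For $0<\alpha<\beta$, the product of smooth functions extends to a continuous
    bilinear map $\cC^{-\alpha}\times\cC^\beta\to\cC^{-\alpha}$:
    \begin{equation}\label{eq:product}
      \norm{\zeta g}_{\cC^{-\alpha}}\lesssim\norm\zeta_{\cC^{-\alpha}}\norm g_{\cC^\beta}.
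    \end{equation}
  \end{enumerate}
\end{proposition}

The three lemmas below are also well known; compare \cite[Section 3]{MW17}. We include their
proofs.

\begin{lemma}\label{lem:heat}
  For $t>0$, $s\le s'$ and $b>0$,
  \begin{gather*}
    \norm{e^{tA}f}_{L^\infty}\lesssim\norm f_{L^\infty},\qquad
    \norm{e^{tA}f}_{L^\infty}\lesssim t^{-b/2}\norm f_{\cC^{-b}},\\
    \norm{e^{tA}f}_{\cC^{s'}}\lesssim t^{-(s'-s)/2}\norm f_{\cC^s}.
  \end{gather*}
  Moreover, $(t,f)\mapsto e^{tA}f$ is continuous from $(0,\infty)\times\cC^s$ to $\cC^{s'}$.
\end{lemma}
\begin{proof}
  The operator $e^{tA}$ is convolution on $\R^2$ with $e^{-t}t^{-1}\phi(\cdot/\sqrt t)$, where
  \[
    \phi(x):=\frac{1}{4\pi(i+\mu)}\exp\Big(-\frac{\abs x^2}{4(i+\mu)}\Big)
  \]
  is a Schwartz function since $\mu>0$. Hence
  $\norm{\Delta^ne^{tA}f}_{L^\infty}\lesssim_ne^{-t}t^{-n}\norm f_{L^\infty}$ for all $n\ge0$,
  which contains the first estimate. Together with Proposition \ref{prop:besov}-(i), it gives
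  \[
    \norm{e^{tA}\delta_jf}_{L^\infty}\lesssim_n(1+4^jt)^{-n}\norm{\delta_jf}_{L^\infty},
    \qquad j\ge-1,
  \]
  where for $j=-1$ we use the factor $e^{-t}$. For large $n$, the other two estimates follow by
  taking the sum and the weighted supremum over $j$, respectively. Continuity in $t$ is clear
  for smooth $f$, and the joint continuity follows by density.
\end{proof}

\begin{lemma}\label{lem:duhamel}
  Let $\alpha\in(0,\frac12)$, $\rho\in[0,1)$, $a>0$ and $f\in\cC^{-a}$. Suppose that
  $F\in C((0,T];\cC^{-\alpha})$ and that $s^\rho\norm{F_s}_{\cC^{-\alpha}}$ is bounded. Then
  $V_t:=e^{tA}f+\int_0^te^{(t-s)A}F_s\,ds$ belongs to
  $C((0,T];\cC^{3/2})\cap C^1((0,T];H^{-1})$, and $\partial_tV=AV+F$.
\end{lemma}
\begin{proof}
  The integral equals $t\int_0^1e^{t(1-\sigma)A}F_{t\sigma}\,d\sigma$. By Lemma \ref{lem:heat},
  the integrand is continuous in $t$ with values in $\cC^{3/2}$. Its norm is at most a constant
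  times $(1-\sigma)^{-\frac34-\frac\alpha2}\sigma^{-\rho}$, locally uniformly in $t\in(0,T]$.
  Dominated convergence gives $V\in C((0,T];\cC^{3/2})$, and therefore
  $AV+F\in C((0,T];H^{-1})$. Finally, the identity $V_t-V_s=\int_s^t(AV_r+F_r)\,dr$ for
  $0<s<t\le T$ holds for each Fourier coefficient, hence in $H^{-1}$.
\end{proof}

\begin{lemma}\label{lem:duality}
  For $\zeta\in\cC^{-1/2}$, $g\in C^1(\T)$ and $\epsilon\in(0,1]$,
  \[
    \abs{\inp\zeta g}\lesssim\norm\zeta_{\cC^{-1/2}}
    \int_{\T}\big(\epsilon^{-1}\abs g+\epsilon\abs{\nabla g}\big).
  \]
\end{lemma}
\begin{proof}
  For all $j$ we have
  $\abs{\inp{\delta_j\zeta}g}\le2^{j/2}\norm\zeta_{\cC^{-1/2}}\norm g_{L^1}$.
  For $j\ge0$, integration by parts and Proposition \ref{prop:besov}-(i) also give
  \[
    \abs{\inp{\delta_j\zeta}g}=\abs{\inp{\nabla\Delta^{-1}\delta_j\zeta}{\nabla g}}
    \lesssim2^{-j/2}\norm\zeta_{\cC^{-1/2}}\norm{\nabla g}_{L^1}.
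  \]
  Sum the first bound over $2^j\le\epsilon^{-2}$ and the second over $2^j>\epsilon^{-2}$.
\end{proof}

\end{document}
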